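\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, mathtools, enumerate, hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{\vspace{-\baselineskip}\sffamily\bfseries A polynomial bound for small torsion classes of hyperelliptic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pointwise bounds of Ellenberg--Venkatesh and Chan--Koymans for $\ell$-torsion in class groups rest on counting ideals of small norm whose $\ell$-th power is principal. We treat this counting problem over $k[t]$, with $k$ of characteristic zero, for every odd $\ell$ and in essentially the whole range. On the Jacobian of a hyperelliptic curve of genus $g$, each translate of $W_d$ with $d \leq (1-\epsilon)g$ contains at most $g^{O_{\ell,\epsilon}(1)}$ of the $\ell^{2g}$ points killed by $\ell$. The proof uses derivatives, and gives no new bound for number fields.
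\end{abstract}

\section{Introduction}
We fix an algebraically closed field $k$ of characteristic zero, a squarefree polynomial $f \in k[t]$ of degree $2g+1 \geq 5$ and an odd integer $\ell \geq 3$. Let $X$ be the smooth projective curve with function field $k(t,\sqrt f)$, let $\infty$ be its point at infinity and let $J$ be its Jacobian. Thus $J(k)$ is the class group of $k[t,\sqrt f]$. We write
$$
W_d := \{[E - d\infty] : E \text{ effective of degree } d\} \subseteq J(k)
$$
for the set of classes containing an ideal whose norm has degree at most $d$. We have $W_g = J(k)$, and for every $b \in J(k)$ there is the trivial bound
\begin{align}
\label{eTrivial}
\#\big(J[\ell] \cap (b + W_d)\big) \leq \ell^{2g}.
\end{align}

The left hand side of \eqref{eTrivial} is the counterpart of the quantity that governs pointwise bounds for class groups. Let $K$ be a quadratic field of absolute discriminant $D_K$. The $\ell$-torsion conjecture asserts that $\#\mathrm{Cl}(K)[\ell] \ll_{\ell,\epsilon} D_K^{\epsilon}$. The first non-trivial bounds for $\ell = 3$ are due to Pierce \cite{Pierce} and Helfgott--Venkatesh \cite{HV}. Ellenberg--Venkatesh \cite{EV} reached the exponent $1/3$ from the fact that a non-trivial $\ell$-torsion class contains no ideal of norm much below $D_K^{1/\ell}$; see \cite{FSW} for recent consequences of this idea. To do better one has to count torsion classes containing larger ideals. Heath-Brown--Pierce \cite{HBP} did so on average over $K$. Chan--Koymans \cite{CK} did so pointwise for $\ell = 3$, in a short range beyond $D_K^{1/3}$, and obtained the exponent $0.3193\cdots$. One would like to know that very few torsion classes lie in any translate of the set of ideals of norm at most $D_K^{1/2-\epsilon}$. According to Kimura \cite[Remark 7.2]{Kimura}, Alp\"oge has announced the $\ell$-torsion conjecture for all number fields, with a statement in Lean. We have not seen a proof.

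We have not been able to prove such an estimate over $\Z$, and this paper does not improve any bound for number fields. What we prove is the estimate over $k[t]$, where $g$ plays the role of $\log D_K^{1/2}$. In this setting the argument of Ellenberg--Venkatesh shows that $J[\ell] \cap W_d = \{0\}$ for $d < (2g+1)/\ell$. At the other end, Pareschi \cite{Pareschi} proved that a translate of the theta divisor $W_{g-1}$ contains at most $\ell^{2g} - (\ell^2-1)^g$ points of $J[\ell]$. When $d/g$ is a fixed number between $2/\ell$ and $1$, we know of no published bound that is subexponential in $g$.

\begin{theorem}
\label{tMain}
There is an absolute constant $C > 0$ with the following property. Let $0 < \epsilon < 1$ and put $\kappa := \ell^{C/\epsilon}$. Then for all $0 \leq d \leq (1-\epsilon)g$ and all $b \in J(k)$
$$
\#\big(J[\ell] \cap (b + W_d)\big) \leq g^{\kappa}.
$$
\end{theorem}

The bound is uniform in $f$ and $b$. For fixed $\ell$ and $\epsilon$ it corresponds to a power of $\log D_K$. It is still subexponential in $g$ when $\ell$ is as large as $g^{c\epsilon}$, for a small absolute constant $c > 0$.

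Our proof is a version of the determinant method of Bombieri--Pila \cite{BP}. A torsion class is represented by the $\ell$-th roots $x$ and $y$ of a function on $X$ and of its conjugate. We evaluate dihedral invariants at many such pairs $(x,y)$ and form a determinant. It vanishes at the roots of $f$, but by too little, because only a fraction of all polynomials are invariant. The remedy is to allow polynomials in the first $e$ derivatives of $x$ and $y$, which are just as small at infinity. With suitable weights, the gain coming from $d \leq (1-\epsilon)g$ is multiplied by $1 + \frac12 + \dots + \frac1e$, while the loss from passing to invariants stays $O(\log \ell)$. In Section \ref{sODE} we deduce that all the ratios $x/y$ satisfy a single differential equation of bounded order.

Weighted differential polynomials are the jet differentials of Green--Griffiths \cite{GG}, and the observation that the harmonic series eventually outweighs all other terms is due to Demailly \cite{Demailly}. Interpolation with derivatives about which nothing is prescribed also appears in the work of Brakensiek--Chen--Putterman--Zhang--Zheng \cite{BCPZZ} on Reed--Solomon codes. We use none of their results, since we need an estimate that is uniform as $f$ varies and we can prove it directly.

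In Section \ref{sCount} we count the torsion classes attached to solutions of a given differential equation. We parametrize solutions by their initial values, as Kopparty \cite{Kopparty} does for multiplicity codes, and then apply B\'ezout's inequality in at most $e$ variables. Theorem \ref{tMain} is proved in Section \ref{sMain}. The derivative is essential in both steps, and we know of no substitute for it over $\Z$.

Theorem \ref{tMain} also bounds the solutions of the norm equation that is studied in \cite{CK, HBP}.

\begin{theorem}
\label{tEq}
Let $\epsilon$ and $\kappa$ be as in Theorem \ref{tMain}. There are at most $2g^{\kappa}$ triples $(u,v,z) \in k[t]^3$ with
$$
u^2 - fv^2 = z^\ell, \qquad \gcd(u,v) = 1, \qquad z \textup{ monic}, \qquad \deg z \leq (1-\epsilon)g.
$$
\end{theorem}

We derive this in Section \ref{sEq}. There we also show that Theorem \ref{tMain} fails for $\ell = 2$, and that no polynomial bound holds for $d = g-1$.

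\section{Constructing a differential equation}
\label{sODE}
Let $\Omega$ be an algebraic closure of $k(t)$, and fix $\sqrt f \in \Omega$. The derivation $d/dt$ extends uniquely to $\Omega$ and commutes with $\mathrm{Gal}(\Omega/k(t))$. Let $G$ be the dihedral group of order $2\ell$ generated by the maps
$$
(x,y) \mapsto (y,x) \qquad \text{and} \qquad (x,y) \mapsto (\zeta x, \zeta^{-1}y) \quad \text{with } \zeta^\ell = 1.
$$
Let $S_1$ and $S_2$ be disjoint finite subsets of $k$, not both empty, and let $h \geq 0$. We call $(x,y) \in \Omega^2$ \emph{admissible of height $h$} if the following conditions hold.
\begin{enumerate}[(i)]
\item Every conjugate of $(x,y)$ over $k(t)$ lies in the $G$-orbit of $(x,y)$.
\item Let $s \in k$ and expand $x$ and $y$ as Puiseux series in $\sigma := t-s$. After applying an element of $G$, there are $a, c \in k[[\sigma]]$ such that
$$
(x,y) = \begin{cases}
(a + \sigma^{1/2}c,\ a - \sigma^{1/2}c) & \text{if } s \in S_1, \\
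(a,\ \sigma c) & \text{if } s \in S_2, \\
(a,\ c) & \text{otherwise.}
\end{cases}
$$
\item The Puiseux expansions of $x$ and $y$ at infinity have degree at most $h$ in $t$.
\end{enumerate}
By (i), the choice of expansions does not matter. For an integer $e \geq \ell$ we set
\begin{align}
\label{eParam}
\tau := e(e+1), \qquad T := 2e\tau, \qquad H := \sum_{i=1}^e \frac1i, \qquad L := 2\log(18\ell) + 2.
\end{align}
We also put $m := \frac12|S_1| + |S_2|$.

\begin{theorem}
\label{tODE}
Let $0 < \eta < 1$. Suppose that $H > 4L/\eta$ and $2(h+e) \leq (1-\eta)m$. Then there is a non-zero polynomial $R \in k(t)[w_0, \dots, w_{e-1}]$ of degree at most $T$ such that
$$
R(w, w', \dots, w^{(e-1)}) = 0
$$
whenever $w = x/y$ for an admissible pair $(x,y)$ of height $h$ with $y \neq 0$.
\end{theorem}

We work with $2e$ variables $x_i, y_i$ for $0 \leq i < e$, and we give $x_i$ and $y_i$ the weight $i+1$. The weights of the variables add up to $\tau$. Let $\mathcal{M}$ be the set of monomials of weight at most $T$. For a monomial $M$ we write $\wt M$ for its weight, $\deg M$ for its degree, and $\deg_x M$ and $\deg_y M$ for its degrees in the two groups of variables.

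The group $G$ acts on all pairs $(x_i,y_i)$ simultaneously. Consider the monomials $M \in \mathcal{M}$ with $\deg_x M \equiv \deg_y M \bmod \ell$, and let $P_1, \dots, P_r$ be the sums over their orbits under the swap $x_i \leftrightarrow y_i$. The $P_i$ are $G$-invariant and have disjoint supports. Each of them is homogeneous for both the weight and the degree.

Our first lemma says that any $r$ monomials behave on average like all of $\mathcal{M}$, up to an error in which $H$ does not appear.

\begin{lemma}
\label{lMon}
Let $\mathcal{N} \subseteq \mathcal{M}$ have $r$ elements. Then
$$
\frac1r \sum_{M \in \mathcal{N}} \wt M \geq T - \tau L, \qquad
\frac1r \sum_{M \in \mathcal{N}} \deg_y M \geq \tau(H-L), \qquad
\frac1r \sum_{M \in \mathcal{N}} \deg M \leq \tau(2H+L).
$$
\end{lemma}

\begin{proof}
Identify a monomial with its exponent vector, and extend $\wt$, $\deg$ and $\deg_y$ to linear forms on $\R^{2e}$. Put $\Pi(\rho) := \{\xi \in \R_{\geq 0}^{2e} : \wt \xi \leq \rho\}$. The cubes $M + [0,1)^{2e}$ with $\wt M \leq \rho$ cover $\Pi(\rho)$ and lie inside $\Pi(\rho+\tau)$.

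If $\wt M \leq T - \tau$, then one of $M, x_0M, \dots, x_0^{\ell-1}M$ occurs in some $P_i$. Each $P_i$ arises from at most $2\ell$ monomials $M$ in this way. Hence
\begin{align}
\label{eDensity}
r \geq \frac{\vol \Pi(T-\tau)}{2\ell} = \left(\frac{2e-1}{2e+1}\right)^{2e} \frac{\vol \Pi(T+\tau)}{2\ell} \geq \frac{\vol \Pi(T+\tau)}{18\ell}.
\end{align}
Let $\xi$ be uniformly distributed on $\Pi(T+\tau)$, and let $\mathcal{E}$ be the event that $\xi$ lies in the cube of a monomial in $\mathcal{N}$. By \eqref{eDensity} this event has probability at least $1/(18\ell)$.

Write $\omega_1, \dots, \omega_{2e}$ for the weights of the variables, and define
$$
\theta_j := \omega_j \xi_j/\tau \quad (1 \leq j \leq 2e), \qquad \theta_0 := 2e+1 - \theta_1 - \dots - \theta_{2e}.
$$
Since $T + \tau = (2e+1)\tau$, the vector $\theta$ is uniformly distributed on the simplex of non-negative vectors with sum $2e+1$. Let $Y_0, \dots, Y_{2e}$ be independent exponential variables of mean $1$, and let $\Gamma$ be their sum. Then $(2e+1)Y/\Gamma$ is uniform on the same simplex and independent of $\Gamma$. We may therefore assume that $\theta = (2e+1)Y/\Gamma$, and then $\EE[Y \mid \theta] = \theta$. For real numbers $c_j$ with $|c_j| \leq 1$, Jensen's inequality now gives
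$$
\EE \exp\Big(\frac12 \sum_j c_j\theta_j\Big) \leq \EE \exp\Big(\frac12 \sum_j c_jY_j\Big) = \prod_j \Big(1 - \frac{c_j}{2}\Big)^{-1} \leq \exp\Big(\sum_j \Big(\frac{c_j}{2} + \frac{c_j^2}{4}\Big)\Big).
$$
Conditioning on $\mathcal{E}$ costs a factor of at most $18\ell$. A second application of Jensen's inequality yields
\begin{align}
\label{eCond}
\EE\Big[\sum_j c_j\theta_j \ \Big| \ \mathcal{E}\Big] \leq \sum_j c_j + \frac12 \sum_j c_j^2 + L - 2.
\end{align}

On the event $\mathcal{E}$, let $M$ be the monomial whose cube contains $\xi$. It is uniformly distributed on $\mathcal{N}$, and
$$
\wt M \geq \wt \xi - \tau = T - \tau\theta_0, \qquad \deg_y M \geq \deg_y \xi - \tau, \qquad \deg M \leq \deg \xi.
$$
We apply \eqref{eCond} three times, with all unspecified $c_j$ equal to zero. The choice $c_0 = 1$ gives the first claim. The choice $c_j = -1/\omega_j$ on the variables $y_i$ gives the second, since then $\sum c_j\theta_j = -\deg_y \xi/\tau$, $\sum c_j = -H$ and $\sum c_j^2 < 2$. The choice $c_j = 1/\omega_j$ for all $j \geq 1$ gives the third, since then $\sum c_j\theta_j = \deg \xi/\tau$, $\sum c_j = 2H$ and $\sum c_j^2 < 4$.
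\end{proof}

For a polynomial $P$ in the variables $x_i, y_i$, we write $P[x,y]$ for its value at $x_i = x^{(i)}$ and $y_i = y^{(i)}$.

\begin{prop}
\label{pDet}
Let $0 < \eta < 1$. Suppose that $H > 4L/\eta$ and $2h \leq (1-\eta)m$. Then there is a non-zero $k(t)$-linear combination $Q$ of $P_1, \dots, P_r$ such that $Q[x,y] = 0$ for every admissible pair of height $h$.
\end{prop}

\begin{proof}
By (i), we have $P_i[x,y] \in k(t)$ for every admissible pair. If $Q$ does not exist, then the vectors $(P_i[x,y])_i$ span $k(t)^r$. So there are admissible pairs $\mathbf{p}_1, \dots, \mathbf{p}_r$ for which
$$
\Delta := \det\big(P_i[\mathbf{p}_j]\big)_{1 \leq i,j \leq r}
$$
is a non-zero element of $k(t)$. Applying an element of $G$ to any one pair leaves $\Delta$ unchanged. When we study $\Delta$ at a point $s \in k$, we may thus assume that every $\mathbf{p}_j$ has the shape in (ii), with power series $a_j$ and $c_j$. In particular, $\ord_s \Delta \geq 0$ for $s \notin S_1 \cup S_2$.

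Now let $s \in S_1 \cup S_2$. Put $\mu := 1/2$ if $s \in S_1$ and $\mu := 1$ if $s \in S_2$. Then $x$ and $y$ are fixed $k$-linear combinations of $a$ and $\sigma^\mu c$. By the Leibniz rule, $x^{(i)}$ and $y^{(i)}$ are fixed $k$-linear combinations of $a^{(i)}$ and of the terms $\sigma^{\mu + n - i}c^{(n)}$ with $0 \leq n \leq i$. Multiplying out, we obtain
$$
P_i[\mathbf{p}_j] = \sum_{M \in \mathcal{M}} \gamma_{i,M}\, \sigma^{\mu \deg_y M + \wt M - \wt P_i}\, M[a_j,c_j]
$$
with constants $\gamma_{i,M} \in k$ that do not depend on $j$. Each $M[a_j,c_j]$ lies in $k[[\sigma]]$. The Cauchy--Binet formula therefore shows that
$$
\ord_s \Delta \geq \min_{\mathcal{N}} \sum_{M \in \mathcal{N}} (\mu \deg_y M + \wt M) - \sum_{i=1}^r \wt P_i,
$$
where $\mathcal{N}$ runs over the subsets of $\mathcal{M}$ with $r$ elements. We have $\wt P_i \leq T$ and $\mu \geq 1/2$, so Lemma \ref{lMon} gives
$$
\ord_s \Delta \geq r\tau\big(\mu(H-L) - L\big) \geq r\tau\mu(H-3L).
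$$
Write $\deg \Delta = \sum_{s \in k} \ord_s \Delta$ for the degree of $\Delta$ at infinity. We have shown that
\begin{align}
\label{eLower}
\deg \Delta \geq r\tau m(H-3L).
\end{align}

Differentiation does not increase the degree of a Puiseux series at infinity. Hence $P_i[\mathbf{p}_j]$ has degree at most $h \deg P_i$ by (iii). We pick one monomial from each $P_i$ and apply Lemma \ref{lMon} to find
\begin{align}
\label{eUpper}
\deg \Delta \leq r\tau h(2H+L) \leq r\tau m(1-\eta)(H + L/2).
\end{align}
Together, \eqref{eLower} and \eqref{eUpper} force $\eta H \leq 7L/2$. This contradicts $H > 4L/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tODE}]
Let $Q$ be given by Proposition \ref{pDet} for the height $h+e$. Substitute
$$
y_i = \nu_i, \qquad x_i = \sum_{n=0}^i \binom{i}{n} \nu_n w_{i-n}
$$
in $Q$, and call the result $\widetilde{Q} \in k(t)[\nu_0, \dots, \nu_{e-1}, w_0, \dots, w_{e-1}]$. The substitution is invertible where $\nu_0 \neq 0$, so $\widetilde{Q} \neq 0$. Let $R$ be a non-zero coefficient of $\widetilde{Q}$, viewed as a polynomial in the $\nu_i$. Then $\deg R \leq \deg Q \leq T$.

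Let $(x,y)$ be admissible of height $h$ with $y \neq 0$, and put $w := x/y$. For every $\lambda \in k[t]$ of degree less than $e$, the pair $(\lambda x, \lambda y)$ is admissible of height $h+e$. Therefore
$$
\widetilde{Q}(\nu_0, \dots, \nu_{e-1}, w, w', \dots, w^{(e-1)}) \in \Omega[\nu_0, \dots, \nu_{e-1}]
$$
vanishes at $\nu_i = (\lambda y)^{(i)}$. These points form the image of $k^e$ under the Wronskian matrix of $y, ty, \dots, t^{e-1}y$. This matrix is invertible, so the points are Zariski dense in $\Omega^e$. Hence all coefficients vanish, and in particular $R(w, \dots, w^{(e-1)}) = 0$.
\end{proof}

\section{Torsion classes satisfying a differential equation}
\label{sCount}
We denote the hyperelliptic involution by a bar. Call $w \in \Omega^\ast$ a \emph{small radical} if $\psi := w^\ell$ lies in $k(X)$, satisfies $\psi\bar\psi = 1$ and has divisor $\ell(D - \bar D)$ for some effective divisor $D$ of degree at most $4g$. The \emph{class} of $w$ is $[D - \bar D] \in J[\ell]$.

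\begin{theorem}
\label{tCount}
There is an absolute constant $C_1 > 0$ such that the following holds. Let $e, T \geq 1$ and let $R \in k(t)[w_0, \dots, w_{e-1}]$ be non-zero of degree at most $T$. Then the small radicals $w$ with $R(w, \dots, w^{(e-1)}) = 0$ have at most $(g\ell T)^{C_1e}$ distinct classes.
\end{theorem}

We will use B\'ezout's inequality in the following form.

\begin{prop}[{\cite{Heintz}}]
\label{pBezout}
A closed subset of $k^n$ defined by any number of polynomials of degree at most $N \geq 1$ has at most $N^n$ irreducible components.
\end{prop}

The next lemma gives coordinates for small radicals. For $n \geq 1$, let $\mathcal{V}_n$ be the variety of triples $(z,A,B) \in k[t]^3$ such that $z$ is monic of degree $n$, the degrees of $A$ and $B$ are at most $\ell n$, and
\begin{align}
\label{eTriple}
A^2 - fB^2 = z^{2\ell}, \qquad \gcd(z,A) = 1.
\end{align}

\begin{lemma}
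\label{lRigid}
There are maps $\mathrm{cl}: \mathcal{V}_n \rightarrow J[\ell]$, constant on every irreducible subset, with the following property. If $w$ is a small radical with non-zero class, then for some $1 \leq n \leq 4g$ there is $(z,A,B) \in \mathcal{V}_n$ such that
$$
w^\ell = (A + B\sqrt f)/z^\ell,
$$
and the class of $w$ is $\mathrm{cl}(z,A,B)$.
\end{lemma}

\begin{proof}
Let $(z,A,B) \in \mathcal{V}_n$. By \eqref{eTriple}, $B$ is invertible modulo $z$ and $f \equiv (A/B)^2 \bmod z$. So the quotient of $k[t,\sqrt f]$ by the ideal $(z, A + B\sqrt f)$ is $k[t]/(z)$. This ideal defines an effective divisor $D$ of degree $n$, which varies in a flat family over $\mathcal{V}_n$. The functions $A \pm B\sqrt f$ have no common zero and their product is $z^{2\ell}$. It follows that
\begin{align}
\label{eDiv}
\Div(A + B\sqrt f) = 2\ell(D - n\infty).
\end{align}
Thus $\mathrm{cl}(z,A,B) := 2[D - n\infty] = [D - \bar D]$ defines a morphism $\mathcal{V}_n \rightarrow J$ with image in the finite set $J[\ell]$. It is constant on irreducible subsets.

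Now let $\psi = w^\ell$ have divisor $\ell(D - \bar D) \neq 0$. After cancelling, we may assume that $D$ and $\bar D$ are disjoint. Then $D$ avoids the Weierstrass points, including $\infty$. Put $n := \deg D$ and let $z \in k[t]$ be the monic polynomial with divisor $D + \bar D - 2n\infty$. The function $z^\ell\psi$ has divisor $2\ell(D - n\infty)$. It can therefore be written as $A + B\sqrt f$ with polynomials of degree at most $\ell n$, and its norm is $z^{2\ell}$. It vanishes at exactly one of the two points above each root of $z$, so $\gcd(z,A) = 1$. Comparing with \eqref{eDiv} identifies the class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tCount}]
Choose one solution $w$ for each non-zero class that occurs, and let $\mathcal{W}$ be the resulting finite set.

Put $R_0 := R$. As long as $R_j \notin k(t)$, let $R_{j+1}$ be the partial derivative of $R_j$ with respect to the variable of highest index occurring in it. We reach a non-zero element of $k(t)$ after at most $T$ steps. So for every $w \in \mathcal{W}$ there is $j < T$ such that $w$ satisfies $R_j$ but not $R_{j+1}$. At the cost of a factor $4gT$, we may assume that $j$ and the integer $n$ from Lemma \ref{lRigid} are the same for all $w \in \mathcal{W}$. Let $w_\rho$ be the highest variable in $R_j$, and put $F := R_{j+1}$ and $\delta := \ell n$.

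Differentiating the equation $R_j(w, \dots, w^{(\rho)}) = 0$ gives $w^{(\rho+1)} = (F_1/F)(w, \dots, w^{(\rho)})$, where
$$
F_1 := -\frac{\partial R_j}{\partial t} - \sum_{i < \rho} w_{i+1}\frac{\partial R_j}{\partial w_i}.
$$
By induction on $i \geq 1$, we obtain polynomials $F_i \in k(t)[w_0, \dots, w_\rho]$ of degree at most $2iT$, independent of $w$, such that
\begin{align}
\label{eRecursion}
w^{(\rho+i)} = \frac{F_i}{F^{2i-1}}(w, \dots, w^{(\rho)}).
\end{align}
Their coefficients are regular wherever those of $R_j$ are.

Choose $s \in k$ with $f(s) \neq 0$ at which the coefficients of $R_j$ are regular, and fix an embedding of $\Omega$ into the Puiseux series in $\sigma = t-s$. After excluding finitely many $s$, we may assume that $w$ and $F(w, \dots, w^{(\rho)})$ are units of $k[[\sigma]]$ for all $w \in \mathcal{W}$. Define the vector of initial values
$$
\mathbf{v}(w) := \big(w(s), w'(s), \dots, w^{(\rho)}(s)\big) \in k^{\rho+1}.
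$$
We call a function $\mathcal{W} \rightarrow k$ \emph{controlled} if it is a quotient of two polynomials in $\mathbf{v}(w)$ of degree $(g\ell T)^{O(1)}$, with a denominator that vanishes at no $\mathbf{v}(w)$. All implied constants are absolute. We claim that the coefficients of the triple $(z,A,B)$ attached to $w$ are controlled.

By \eqref{eRecursion}, the first $2\delta+1$ Taylor coefficients of $w$ are controlled. Since $w(s) \neq 0$, the same holds for
$$
\varphi := \frac{w^\ell + w^{-\ell}}{2} = \frac{A}{U} \qquad \text{and} \qquad \chi := \frac{w^\ell - w^{-\ell}}{2\sqrt f} = \frac{B}{U}, \qquad \text{where } U := z^\ell.
$$
Consider the congruence
$$
U_1\varphi \equiv A_1 \bmod \sigma^{2\delta+1}
$$
for polynomials $U_1, A_1$ of degree at most $\delta$. It consists of $2\delta+1$ linear equations in $2\delta+2$ unknowns. For any solution, $U_1A - A_1U$ has degree at most $2\delta$ and is divisible by $\sigma^{2\delta+1}$, so it is zero. As $\gcd(U,A) = 1$ and $\deg U = \delta$, the solution space is the line spanned by $(U,A)$. It is therefore also spanned by the vector of signed maximal minors of the system. Dividing by the minor that corresponds to the leading coefficient of $U$, we see that the coefficients of $U$ and $A$ are controlled. So are those of $B$, because $B \equiv U\chi \bmod \sigma^{\delta+1}$. Finally, the binomial series for $U^{1/\ell}$ at infinity expresses the coefficients of $z$ as polynomials of degree at most $n$ in those of $U$. This proves the claim.

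Taking a common denominator $\Theta$, we get a rational map $\Phi$ from $k^{\rho+1}$ to the space of triples $(z,A,B)$ with $z$ monic of degree $n$ and $\deg A, \deg B \leq \delta$. It is given by polynomials of degree $(g\ell T)^{O(1)}$, and it sends $\mathbf{v}(w)$ to the triple of $w$. Put
$$
\mathcal{Z} := \{\mathbf{v} \in k^{\rho+1} : \Theta(\mathbf{v}) \neq 0, \ \Phi(\mathbf{v}) \in \mathcal{V}_n\}.
$$
After clearing denominators in \eqref{eTriple}, we see that $\mathcal{Z}$ is open in a closed set defined by equations of degree $(g\ell T)^{O(1)}$. Since $\rho + 1 \leq e$, Proposition \ref{pBezout} shows that $\mathcal{Z}$ has $(g\ell T)^{O(e)}$ irreducible components. By Lemma \ref{lRigid}, the map $\mathrm{cl} \circ \Phi$ is constant on each of them. The elements of $\mathcal{W}$ have distinct classes, and the theorem follows.
\end{proof}

\section{Proof of main theorem}
\label{sMain}
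We now prove Theorem \ref{tMain}. With $L$ as in \eqref{eParam}, we take
$$
\eta := \epsilon/6, \qquad e := \lceil \exp(24L/\epsilon) \rceil.
$$
Then $\ell \leq e \leq \ell^{O(1/\epsilon)}$ and $H > \log e \geq 4L/\eta$. If $g < 4e/\epsilon$, then the trivial bound \eqref{eTrivial} is at most $\ell^{8e/\epsilon}$, which is at most $2^\kappa \leq g^\kappa$ once $C$ is large enough. We henceforth assume that
\begin{align}
\label{eLarge}
g \geq 4e/\epsilon.
\end{align}

The divisor class $b + (2g+1)\infty$ is very ample. A general member $E_1$ of its linear system is reduced and avoids the Weierstrass points. The members containing a given divisor $P + \bar P$ have codimension two, and $P$ moves in one parameter. So we may also assume that $E_1$ contains no pair of conjugate points. Let $S_1$ be the set of roots of $f$, and let $S_2 := t(E_1)$. These sets are disjoint and each has $2g+1$ elements, so
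$$
m = 3g + 3/2.
$$
We put $h := (d + 2g + 1)/2$.

\begin{lemma}
\label{lAdm}
For every $\beta \in J[\ell] \cap (b + W_d)$ there is an admissible pair $(x,y)$ of height $h$, with $xy \neq 0$, such that $x/y$ is a small radical of class $2\beta$.
\end{lemma}

\begin{proof}
We have $\beta = [D - 2h\infty]$, where $D = E + E_1$ and $E$ is effective of degree $d$. Choose $\alpha \in k[t,\sqrt f]$ with divisor $\ell(D - 2h\infty)$. Since $k$ is algebraically closed, we can write $\alpha\bar\alpha = z^\ell$ with $z \in k[t]$. Let $x \in \Omega$ be an $\ell$-th root of $\alpha$, and put $y := z/x$. Then
$$
x^\ell = \alpha, \qquad y^\ell = \bar\alpha, \qquad xy = z.
$$
These equations give (i). The functions $\alpha$ and $\bar\alpha$ have poles of order at most $2\ell h$ at $\infty$, where $t$ has a double pole. This gives (iii).

For (ii), first suppose that $f(s) \neq 0$. Then $\alpha$ and $\bar\alpha$ lie in $k[[\sigma]]$ and have orders divisible by $\ell$, so $x, y \in k[[\sigma]]$. If $s \in S_2$, then one of $x$ and $y$ is divisible by $\sigma$, and we may swap them so that it is $y$.

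Next let $s \in S_1$. Now $\sigma^{1/2}$ is a local parameter on $X$, and the same argument gives $x, y \in k[[\sigma^{1/2}]]$. The automorphism $\iota$ that changes the sign of $\sigma^{1/2}$ exchanges $\alpha$ and $\bar\alpha$. Hence $\iota(x) = \zeta y$ with $\zeta^\ell = 1$. Because $\ell$ is odd, there is an $\ell$-th root of unity $\zeta_1$ with $\zeta_1^2 = \zeta^{-1}$. After replacing $(x,y)$ by $(\zeta_1x, \zeta_1^{-1}y)$, we have $\iota(x) = y$. This is the shape required in (ii).

Finally, $(x/y)^\ell = \alpha/\bar\alpha$ has norm $1$ and divisor $\ell(D - \bar D)$, with $\deg D \leq 3g+1 \leq 4g$. The hyperelliptic involution acts as $-1$ on $J$, so $[D - \bar D] = 2\beta$.
\end{proof}

From $d \leq (1-\epsilon)g$ and \eqref{eLarge} we get
$$
2(h+e) \leq 3g + 1 - \epsilon g/2 \leq (1 - \epsilon/6)(3g + 3/2) = (1-\eta)m.
$$
So Theorem \ref{tODE} provides one equation $R$ of degree at most $T$ that is satisfied by all the small radicals in Lemma \ref{lAdm}. Multiplication by $2$ is injective on $J[\ell]$. Theorem \ref{tCount} therefore gives
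$$
\#\big(J[\ell] \cap (b + W_d)\big) \leq (g\ell T)^{C_1e}.
$$
By \eqref{eLarge} we have $\ell \leq e \leq g$ and $T \leq 4e^3 \leq g^3$. The right hand side is thus at most $g^{5C_1e}$, and $5C_1e \leq \ell^{C/\epsilon}$ for a suitable absolute constant $C$. This proves Theorem \ref{tMain}.

\section{The norm equation and limits of the result}
\label{sEq}
We first deduce Theorem \ref{tEq}. Let $(u,v,z)$ be a solution and put $\alpha := u + v\sqrt f$. At a common root of $f$ and $z$, the polynomial $u$ would vanish and $v$ would not. Then $u^2 - fv^2$ would have a simple zero, which is impossible. So $z$ is coprime to $f$. Since $\gcd(u,v) = 1$, the function $\alpha$ vanishes at exactly one point above each root of $z$. Hence
$$
\Div \alpha = \ell\big(E - (\deg z)\infty\big),
$$
where $E$ is effective of degree $\deg z \leq g$ and disjoint from $\bar E$. Such a divisor is reduced in the sense of Mumford \cite[Chapter IIIa, \S 2]{Mumford}, so it is determined by the class $[E - (\deg z)\infty]$. This class lies in $J[\ell] \cap W_d$ with $d = \lfloor (1-\epsilon)g \rfloor$. The divisor $E$ determines $z$, and it determines $\alpha$ up to a scalar. The equation $\alpha\bar\alpha = z^\ell$ fixes that scalar up to sign. Theorem \ref{tEq} now follows from Theorem \ref{tMain} with $b = 0$.

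We end with two examples showing that the hypotheses of Theorem \ref{tMain} are needed. For $d \leq g$, the sums of $d$ distinct finite Weierstrass points give $\binom{2g+1}{d}$ points of $J[2] \cap W_d$. This is genus theory, and it rules out a polynomial bound for even $\ell$.

For the second example, let $f_0$ be squarefree of degree $2g_0 + 1 \geq 3$ with $f_0(0) \neq 0$. Let $n \geq 3$ be odd and put $f(t) := f_0(t^n)$, so that $g = ng_0 + (n-1)/2$. Then $X$ is a cover of degree $n$ of the curve attached to $f_0$, totally ramified at infinity. The pullback of the Jacobian of that curve is an abelian subvariety of dimension $g_0$ contained in $W_{ng_0}$. Therefore
$$
\#\big(J[\ell] \cap W_{ng_0}\big) \geq \ell^{2g_0}.
$$
For $n = 3$, this shows that $W_{g-1}$ can contain $\ell^{2(g-1)/3}$ points of $J[\ell]$. For $\epsilon = 1/(5g_0)$ we have $ng_0 \leq (1-\epsilon)g$, so the count in Theorem \ref{tMain} can be as large as $\ell^{2/(5\epsilon)}$ in arbitrarily large genus. We do not know whether it is bounded in terms of $\ell$ and $\epsilon$ alone.

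\end{document}
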